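# The complexity of local ground states on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute rigorously the quenched complexity of the local ground states of the $\pm J$ spin glass on a Bethe lattice, for connectivity four and for every sufficiently large even connectivity. We obtain the total complexity, and the complexity at fixed energy in an interval around its maximum. When states are counted through their cavity fields, the total complexity at connectivity four is $\log[3(1+\sqrt3)/8]$. The one step cavity formula cannot reproduce these results. Mézard and Parisi asked whether stability to finitely many spin flips and stability to an infinitesimal fraction of flips lead to the same complexity. We prove that they do not.

## I. Introduction

The zero temperature cavity method of Mézard and Parisi [1] makes two predictions for a spin glass on a random lattice of fixed connectivity. One is the ground state energy. The other is the complexity, that is the exponential growth rate of the number of local ground states (LGS). These are the configurations whose energy cannot be lowered by finitely many spin flips.

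The first prediction is now well understood. Interpolation turns cavity expressions into bounds [2,3], and the hierarchical formula has been proved for models with Poisson connectivity [4].

Much less is known about the second. Configurations stable to one flip have been counted by the methods of physics [5,6,7], and the rigorous results known to us also concern single flips [8,9,10]. The limit of many flips is the one expected to describe states [11], and it was left open in [1,7]. Rizzo and Parisi [12] derived a heuristic supersymmetry breaking theory for the solutions of the finite temperature equations. They studied its zero temperature limit, but did not evaluate the complexity there.

Here we take the limit of many flips rigorously. We find an explicit complexity, and we answer the question in Appendix C of [1] about its two natural definitions.

Several of our tools come from earlier work. We attach fields to a configuration by a version of Parisi's whitening [13]. Weiss and Freeman [14] related the zero temperature equations to optimality on trees. We apply the moment method to fields rather than spins, as Ding, Sly and Sun did [15], and complete it by concentration, following Frieze [16]. Appendix C adapts a random selection argument of Kühn and Osthus [17].

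Sect. II contains the definitions and the results. Sect. III relates LGS to solutions of the cavity equations, sect. IV counts these solutions, and sect. V compares the two definitions of the complexity. Appendices A and B prove the required inequalities for connectivity four and for large connectivity. Appendix C contains a lemma on graphs.

## II. Generalities

The lattice has $N$ sites and even connectivity $d=2n\ge4$. It is obtained by pairing the $dN$ half-links uniformly at random. The couplings $J_{ij}=\pm1$ are independent and unbiased, and $H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j$. Statements which hold with probability tending to one (w.h.p.) remain true if the graph is conditioned to be simple.

Put $w_{ij}=J_{ij}\sigma_i\sigma_j$. Flipping a set $U$ changes the energy by $2\Delta(U)$, where $\Delta(U)$ is the sum of $w$ over the links leaving $U$. A configuration is *$\ell$-stable* if $\Delta(U)\ge0$ whenever $|U|\le\ell$.

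The cavity recursion of [1], written for the signs $s_{i\to j}=\pm1$ of the cavity fields, is
$$s^{r+1}_{i\to j}=\operatorname{sign}\sum_{l\in\partial i\setminus j}u^r_{l\to i},\qquad u_{l\to i}=J_{il}s_{l\to i}.\tag{1}$$
The sum is odd, so it never vanishes. We call a fixed point of (1) a *solution*, and write $h_i=\sum_{l\in\partial i}u_{l\to i}$.

Start (1) from $s^0_{i\to j}=\sigma_i$. Let $\mathcal N_{\ell,t}$ be the number of distinct arrays $s^t$ obtained from $\ell$-stable configurations. It is non-increasing in $\ell$ and in $t$. Define
$$\Sigma_a^t=\lim_{\ell\to\infty}\lim_{N\to\infty}\frac{\log\mathcal N_{\ell,t}}N,\qquad \Sigma_b^t=\lim_{\epsilon\to0}\lim_{N\to\infty}\frac{\log\mathcal N_{\epsilon N,t}}N .$$
We do not assume that the limits in $N$ exist. A bound on a complexity means that the bound holds w.h.p. up to an arbitrarily small error, and an equality means that both bounds hold.

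For $t=0$ one counts configurations, and $\Sigma_a^0,\Sigma_b^0$ are the two quantities of Appendix C of [1]. The limits $\Sigma_a,\Sigma_b$ as $t\to\infty$ count *states*: configurations leading to the same cavity fields are counted once, as in the cavity method. Restricting to $|H/N-e|\le\delta$ and letting $\delta\to0$ defines $\Sigma_a(e)$.

The *profile* $\nu$ of an array $s$ is the empirical law of $|h_i|\in\{0,2,\dots,d\}$. Set
$$Y=|h|-d\,\mathbf 1_{h=0},\quad W=|h|+d\,\mathbf 1_{h=0},\quad m(\nu)=\frac{\langle Y\rangle_\nu}d,\quad e(\nu)=-\frac{\langle W\rangle_\nu}2 .$$
Let $\nu_0$ be the law of $|h|$ for independent unbiased $u$'s. Let $D$ be the relative entropy, $\mathcal H$ the binary entropy, and $I(m)=\log2-\mathcal H(\frac{1+m}2)$. Define
$$F(\nu)=nI(m(\nu))-D(\nu\|\nu_0),\qquad S(e)=\max\{F(\nu):\ e(\nu)=e,\ m(\nu)\ge0\}.\tag{2}$$
Finally let $P(y)=\sum_{j<n}\binom{d-1}{j}y^j$ and $C=\binom{d-1}{n}$, and let $y_*$ be the unique positive root of
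$$P(y)=Cy^{n-1}(1+y+\dots+y^{n-1}).\tag{3}$$

There is a constant $d_0$ such that the following results hold for $d=4$ and for all even $d\ge d_0$.

**Theorem 1.** *The total complexity is*
$$\Sigma_a=S_*\equiv\log\frac{P(y_*)}{(2+2y_*^2)^{n-1}}>0 .$$
*The function $S$ attains its maximum $S_*$ at a single energy $e_*$, and $\Sigma_a(e)=S(e)$ in an open interval containing $e_*$. For $d=4$ one has $e_*=-(1+\sqrt3)/2$ and*
$$\Sigma_a=\log\frac{3(1+\sqrt3)}8\simeq0.0242,\qquad \Sigma_a(e)=\mathcal H(2+e)+\frac{2+e}2\log3+\log\frac38 .\tag{4}$$

**Theorem 2.** *One has $\Sigma_b<\Sigma_a$. For $d\ge d_0$ one also has $\Sigma_b^0<\Sigma_a^0$. More precisely, for an absolute constant $c>0$,*
$$\Sigma_b^0\le S_*-c/d,\qquad S_*\le\Sigma_a^0\le S_*+e^{-c\sqrt d}.$$

We use three standard properties of random pairings [18].

- (i) For fixed $L$ there are w.h.p. $o(N)$ loops of length at most $L$.
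- (ii) For each $\eta>0$ there is $\epsilon>0$ such that w.h.p. every set $U$ with $|U|\le\epsilon N$ contains at most $(1+\eta)|U|$ links. This follows from a union bound.
- (iii) Suppose that a function changes by at most $K$ when two links exchange ends or a coupling is changed. Then it deviates from its mean by $x$ with probability at most $2\exp(-cx^2/K^2dN)$. The same holds for pairings made within prescribed classes of half-links.

## III. Local ground states and cavity fields

Call a half-link *agreeing* if $x=u_{j\to i}s_{i\to j}$ equals $1$, and *conflicting* otherwise. The two halves of a link have the same $x$.

Consider a site where the fixed point equations hold. If $h_i\ne0$, all outgoing signs equal $\operatorname{sign}h_i$. If $h_i=0$ (a *zero site*), then $s_{i\to j}=-u_{j\to i}$, so all half-links conflict and $n$ of them carry each sign. In both cases the sum of $x$ around the site is $Y(h_i)$.

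### A. From a configuration to a quasi-solution

*Fix $t$ and let $\sigma$ be $\ell$-stable, with $\ell\ge d^{t+2}$. For some $r<t$ the array $s=s^r$ satisfies the fixed point equations outside a set of at most $dN/t+o(N)$ sites. On the other sites, called regular, $\sigma_ih_i\ge0$. The profile of $s$ obeys $H(\sigma)/N=e(\nu)+O(1/t)$.*

By (i) we may discard the sites whose neighbourhood of radius $2t+2$ is not a tree. Define
$$g^0_{j\to i}=w_{ij},\qquad g^{r+1}_{j\to i}=\min\Big(w_{ij},\sum_{l\in\partial j\setminus i}g^r_{l\to j}\Big).$$
Then $g^r_{j\to i}$ is the smallest contribution of the branch through $j$ to $\Delta(U)$, among connected sets $U\ni i$ lying within distance $r$ of $i$. It is non-increasing in $r$.

We claim that $g^r_{j\to i}=\sigma_iu^r_{j\to i}$ for $r\le t$. Assume this at step $r$. The sum $q$ inside the minimum is odd. Stability gives $q+w_{ij}\ge0$, because this is the cost of a set containing $j$ but not $i$. Hence $\min(w_{ij},q)=w_{ij}\operatorname{sign}q$, which is the claim at step $r+1$. Stability also gives $\sigma_ih_i=\sum_jg^r_{j\to i}\ge0$.

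Each sign therefore changes at most once up to time $t$. At some step $r<t$ at most $dN/t$ signs change, which gives the first assertion.

For the energy, note that $g_{j\to i}=w_{ij}\sigma_js_{j\to i}\le w_{ij}$. Thus $w_{ij}-g_{j\to i}$ equals $2$ if $s_{j\to i}=-\sigma_j$, and vanishes otherwise. Among regular sites, the first case occurs on exactly $n$ half-links of each zero site. Summing,
$$-2H=\sum_i|h_i|+d\,\#\{i:h_i=0\}+O(N/t).\tag{5}$$

### B. From a solution to a configuration

Given a solution, we put $\sigma_i=\operatorname{sign}h_i$ when $h_i\neq0$, and must choose the spins of the zero sites. Call a link *violated* if $s_{i\to j}=-\sigma_i$ and $s_{j\to i}=-\sigma_j$. This can only happen between two zero sites. To avoid it, the value $\sigma_i=-s_{i\to j}$ *implies* the value $\sigma_j=s_{j\to i}$.

A zero site is *$t$-simple* if its neighbourhood of radius $t+1$ is a tree and neither of its values starts a chain of $t$ implications. Fix $\kappa<1$ and sequences $t_N\to\infty$, $\delta_N\to0$. A solution is *tame* if, for every $t\le t_N$, at most $(2\kappa^t+\delta_N)N$ zero sites fail to be $t$-simple.

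*Let $G$ be a sample obeying (i) and (ii). Let $s$ be a tame solution, of profile $\nu$, on a sample $G'$ which differs from $G$ in $o(N)$ links. For fixed $\ell$ and $t$ there is an $\ell$-stable configuration of $G$, of energy $Ne(\nu)+o(N)$, whose array $s^t$ differs from $s$ on at most $(2\kappa^t+o(1))dN$ half-links.*

*Choice of the spins.* Work on $G'$ and go through the $t_N$-simple sites. If a site is still unassigned, give it the value $+1$ and follow all implications into unassigned sites. No site is reached twice, because the neighbourhood is a tree. After each round, every link between zero sites with an assigned end has an assigned end $j$ with $\sigma_j=s_{j\to i}$. Assign the remaining $o(N)$ spins arbitrarily. Only $o(N)$ links are violated.

Put $g_{j\to i}=\sigma_iu_{j\to i}$. On a link which is not violated, $s_{j\to i}=-\sigma_j$ forces $w_{ij}=1$, because the link is conflicting. Hence $g_{j\to i}\le w_{ij}$ on these links, and (5) holds with error $o(N)$.

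*Convergence of the iteration.* Consider sites at distance greater than $t$ from the violated links. There $\sigma_is^r_{i\to j}\ge\sigma_is_{i\to j}$, by induction on $r$. Indeed a discrepancy can only sit on a half-link with $s_{j\to i}=-\sigma_j$, where $w_{ij}=1$, so it increases $g_{j\to i}$.

A discrepancy at time $r+1$ requires an incoming one at time $r$. A discrepancy at time $t$ thus gives a path $i_0,\dots,i_t$ of zero sites along which the value $-\sigma_{i_k}$ implies the value $-\sigma_{i_{k+1}}$. So $i_0$ is not $t$-simple.

*Stability.* On a non-violated link touching a zero site one has $g_{i\to j}+g_{j\to i}\le0$: the sum is $0$ if $w_{ij}=1$ and $-2$ otherwise. Let $U'$ consist of the nonzero sites of a set $U$. Then
$$\Delta(U)\ge\sum_{i\in U}|h_i|-\sum_{\langle ij\rangle\subset U}(g_{i\to j}+g_{j\to i})-o(N)\ge2|U'|-2\,\#\{\text{links in }U'\}-o(N).$$
The last bound remains true on $G$. By (ii) with $\eta=1/(4\ell)$, it gives $\Delta(U)\ge-|U|/(2\ell)-o(N)$ for $|U|\le\epsilon N$.

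Now flip, on $G$, sets of at most $\ell$ spins as long as this lowers the energy. After $q$ moves the net flipped set has $|U|\le q\ell$ and $\Delta(U)\le-q$. Thus $q\le q/2+o(N)$ as long as $q\ell\le\epsilon N$, and the descent stops after $o(N)$ moves. The final configuration is $\ell$-stable. Changing $o(N)$ spins and links changes only $o(N)$ entries of $s^t$.

### C. Instability with respect to large clusters

Let $\Gamma$ be the graph formed by the sites with $|h_i|=2$ and the agreeing links between them. The *excess* of a graph is the maximum, over its subgraphs, of the number of links minus the number of sites.

*If $\sigma$ is $\epsilon N$-stable and $N$ is large, the graph $\Gamma$ of the array of sect. III A has excess at most $(d^2+2)N/t$.*

Suppose not. After deleting the irregular sites, $\Gamma$ still has excess at least $N/t$, and its links have $w=1$ and $g^r=1$ in both directions. Appendix C then provides a set $U_0$ of at most $\epsilon N/d^{t+1}$ sites which contains more than $|U_0|$ links of $\Gamma$. Moreover, every path of length at most $2t+1$ between sites of $U_0$ lies in $\Gamma$.

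For $i\in U_0$ let $T_i$ be the smallest connected set of radius at most $r$ around $i$ which realizes the minimal cost $\Delta(T_i)=|h_i|=2$. By monotonicity, each internal link of $T_i$ has $g^r=-1$ in one direction, so it does not belong to $\Gamma$. The property of paths then shows that the sets $T_i$ are disjoint, and are joined only by links of $\Gamma$ between their roots. Hence
$$\Delta\Big(\bigcup_{i\in U_0}T_i\Big)=2|U_0|-2\,\#\{\text{links of }\Gamma\text{ in }U_0\}<0 .$$
The union has at most $\epsilon N$ sites, a contradiction.

## IV. Counting the solutions

### A. First moment

A *labelling* assigns a pair $(u,s)$ to each half-link. There are $2^{dN}e^{-ND(\nu\|\nu_0)+o(N)}$ labellings of profile $\nu$ in which $s$ is computed from the $u$'s by (1) at every site.

A labelling is realized in the sample if each link joins half-links with the same $x$ and carries the coupling which is then prescribed. By Stirling's formula this has probability $2^{-nN}\exp[-nN\mathcal H(\frac{1+m}2)+o(N)]$. The mean number of solutions of profile $\nu$ is therefore $e^{NF(\nu)+o(N)}$. Allowing arbitrary labels on $O(N/t)$ sites adds to the exponent a term which vanishes as $t\to\infty$.

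Conditionally on a labelling being realized, the agreeing half-links are paired uniformly, and so are the conflicting ones.

To maximize $F$, put $\nu_\theta\propto\nu_0e^{\theta Y}$. If $\theta$ is defined by $\tanh2\theta=m(\nu)$, then
$$F(\nu)=\varphi(\theta)-D(\nu\|\nu_\theta),\qquad\varphi(\theta)=\log\langle e^{\theta Y}\rangle_{\nu_0}-n\log\cosh2\theta .\tag{6}$$
In $\nu_\theta$ each conflicting half-link has weight $y=e^{-2\theta}$. The ratio of conflicting to agreeing half-links is $y(P-Cy^{n-1}+Cy^{2n-1})/P$. The derivative $\varphi'=d\,[m(\nu_\theta)-\tanh2\theta]$ has the sign of $y^2$ minus this ratio, which is the sign of
$$(1-y)\big[C(1+y+\dots+y^{n-1})-y^{1-n}P(y)\big].$$
The bracket increases strictly from $-\infty$ and is positive at $y=1$. So (3) has a single positive root $y_*=e^{-2\theta_*}<1$. The function $\varphi$ increases on $(0,\theta_*)$ and decreases elsewhere, and $\varphi(\theta_*)=S_*>\varphi(0)=0$. On $m\ge0$ the unique maximizer of $F$ is thus $\nu_*=\nu_{\theta_*}$, and we put $e_*=e(\nu_*)$.

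Define $m_0>0$ by $nI(m_0)=\log2$. A union bound over configurations gives $\min H\ge-nm_0N-o(N)$ w.h.p. So only profiles with $e(\nu)\ge-nm_0$ matter, and we call them *allowed*. They satisfy $|m|\le m_0$ and $\nu(0)\le m_0$. Appendices A and B prove:

**(P1)** $F(\nu)<S_*$ for every allowed profile with $m\le0$.

The array $s^t$ is a function of the quasi-solution $s^r$ of sect. III A. Markov's inequality and (P1) therefore give $\Sigma_a\le S_*$, and $\Sigma_a(e)\le S(e)$ for $e$ near $e_*$.

We shall need two branching numbers. An implication continues along $n$ conflicting links, and a path in $\Gamma$ continues along $n$ agreeing links. The mean numbers of continuations are
$$\kappa_0=\frac{d\,\nu(0)}{1-m},\qquad\kappa_2=\frac{(n+1)\nu(2)}{1+m}.$$
At $\nu_*$ they equal $nCy_*^{2n-2}/P$ and $nCy_*^{n-1}/P$. By (3),
$$\kappa_0=\frac{ny_*^{n-1}}{1+\dots+y_*^{n-1}}<1<\frac n{1+\dots+y_*^{n-1}}=\kappa_2 .\tag{7}$$

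### B. Second moment

Let $e$ be close to $e_*$ and let $\nu$ be a maximizer in (2). It tends to $\nu_*$ as $e\to e_*$. Hence $\kappa_0<1$, and the Lagrange conditions give
$$\nu\propto\nu_0\,e^{\theta Y+\mu W/2},\qquad\tanh2\theta=m,\tag{8}$$
with $(\theta,\mu)\to(\theta_*,0)$. At finite $N$ we use realizable profiles converging to $\nu$.

Consider two solutions $s,s'$ with this profile. Give each half-link the class $c=(x,\tau_{\rm in},\tau_{\rm out})$, where $\tau_{\rm in}=uu'$ and $\tau_{\rm out}=ss'$. Note that $x'=x\tau_{\rm in}\tau_{\rm out}$. A link joins two classes related by the exchange of the $\tau$'s, and its coupling is prescribed.

The class frequencies $\pi_c$ are therefore symmetric under this exchange, and both $x$ and $x'$ have mean $m$. It follows that the four classes with $\tau_{\rm in}\ne\tau_{\rm out}$ have equal frequencies. We call such $\pi$ *admissible*. They form a polytope of dimension three, which contains the independent point $\pi^0_c=(1+mx)(1+mx')/8$.

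Counting as before, the mean number of pairs is at most $\exp[N\max_\pi\Psi(\nu,\pi)+o(N)]$. Here $\Psi$ is $n\sum_c\pi_c\log(\pi_c/2)$ plus the largest entropy of a law on $(u,u')\in\{\pm1\}^{2d}$ compatible with $\nu$ and $\pi$. It is upper semicontinuous.

For any $\gamma>0$ put $M_c=\sqrt{\pi_c/2}\;\gamma^{(\tau_{\rm out}-\tau_{\rm in})/2}$. By symmetry, $\gamma$ drops out of $\sum_c\pi_c\log M_c$. The Gibbs inequality gives
$$\Psi(\nu,\pi)\le2\mu e+\log V_\mu,\qquad V_\mu=\sum_{u,u'\in\{\pm1\}^d}e^{\mu(W+W')/2}\prod_{j=1}^dM_{c_j}.\tag{9}$$
At $\pi=\pi^0$, $\gamma=1$ one has $M_c=e^{\theta(x+x')}/(4\cosh2\theta)$. The sum factorizes, and by (8) the bound equals $2F(\nu)$. This point is stationary, since
$$\delta\log V_\mu=d\sum_c\pi^0_c\,\delta\log M_c=n\sum_c\delta\pi_c=0 .$$
Appendices A and B prove:

**(P2)** For $\nu=\nu_*$ one has $\Psi<2S_*$ at every admissible $\pi\ne\pi^0$. Near $\pi^0$ there is a smooth $\gamma(\pi)$, with $\gamma(\pi^0)=1$, for which $V_0$ has a negative definite Hessian at $\pi^0$.

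For $e$ near $e_*$, use the same $\gamma$ as a function of $\pi-\pi^0$. Stationarity and continuity of the Hessian give $\Psi\le2F(\nu)$ in a neighbourhood of $\pi^0$ of fixed size. Outside it, the strict inequality persists by semicontinuity and compactness. The mean number of pairs is thus at most $e^{2NS(e)+o(N)}$.

### C. Typical samples

Condition on a labelling of profile $\nu$ being realized. A value of a zero site starts on average $\kappa_0^t+o(1)$ chains of $t$ implications. By (i) and (iii) the solution is w.h.p. tame with $\kappa=\kappa_0$, if $t_N$ and $\delta_N$ vary slowly enough.

The number of tame solutions of profile $\nu$ therefore has mean $e^{NS(e)+o(N)}$. By sect. IV B and the Paley–Zygmund inequality, it exceeds half its mean on a set of samples of probability $e^{-o(N)}$. Apply (iii) to the distance from this set. It shows that w.h.p. the sample $G$ differs in $o(N)$ links from some $G'$ in the set.

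Sect. III B turns each tame solution of $G'$ into an $\ell$-stable configuration of $G$. A given array $s^t$ arises from at most $\exp[dN\mathcal H(2\kappa_0^t)+o(N)]$ solutions. Letting $t\to\infty$ gives $\Sigma_a(e)\ge S(e)$, and in particular $\Sigma_a\ge S_*$.

### D. Application to connectivity four

For $d=4$, eq. (3) reads $1+3y=3y(1+y)$. Thus $y_*=1/\sqrt3$ and $e^{S_*}=3(1+\sqrt3)/8$.

In (8) one has $\nu(4):\nu(2):\nu(0)=1:4ye^{-\mu}:3y^4$, and the condition $\tanh2\theta=m$ becomes
$$(1-3y^2)(e^{-\mu}-y)=0 .$$
The root $y=e^{-\mu}$ gives the weight $e^{\mu|h|}$ used in [1]. Near $e_*$ the maximizer lies on the other root, $y=y_*$. Since $\nu(2)=2+e$, eq. (6) gives (4). This completes the proof of Theorem 1.

## V. The two definitions of the complexity

### A. Counting states

Condition on a labelling of profile $\nu_*$. Locally, $\Gamma$ converges to a branching process of mean $\kappa_2>1$. Each of the $n+1\ge3$ agreeing links of a site of $\Gamma$ leads to an infinite branch with some probability $\rho>0$.

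Remove the sites of degree at most one from $\Gamma$, and repeat this $L$ times. In what remains, the density of sites of degree at most one tends to zero as $L\to\infty$. The density of sites of degree at least three is at least $\nu_*(2)\rho^3$. Links minus sites equals $\frac12\sum(\deg-2)$, so for a fixed large $L$ the mean excess is at least $cN$.

Only neighbourhoods of bounded radius were used. The same bound therefore holds, with a smaller $c$, for all profiles close to $\nu_*$, even with arbitrary labels on a small fraction of the sites. By (iii), an excess $O(N/t)$ has conditional probability at most $e^{-c'N}$, with $c'$ independent of the large number $t$.

By sect. III C, $\epsilon N$-stable configurations require such a small excess. Their first moment exponent is thus at most $S_*-c'$ near $\nu_*$. On the other allowed profiles $F$ is bounded away from $S_*$. Hence $\Sigma_b<S_*=\Sigma_a$.

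### B. Counting configurations

Let $d$ be large. In this subsection constants do not depend on $d$. A quasi-solution comes from at most $2^{\nu(0)N+O(N/t)}$ configurations, so we must bound $F+\nu(0)\log2$.

Appendix B shows that $S_*\to0.199\ldots$, and that $F\le0.19$ for allowed profiles with $\theta\sqrt d\le0.1$. Since $\nu(0)\le m_0\to0$, these profiles can be ignored. The others have $0.1\le\theta\sqrt d\le1$. In this range $\nu_\theta(0)\le e^{-0.1\sqrt d}$, and $\nu_\theta(2)\ge c/\sqrt d$ by Stirling's formula.

The Gibbs inequality gives $\nu(0)\log4\le D(\nu\|\nu_\theta)+\log(1+3\nu_\theta(0))$. By (6),
$$F(\nu)+\nu(0)\log2\le S_*+2e^{-0.1\sqrt d}-\tfrac12D(\nu\|\nu_\theta).$$
This proves the upper bound on $\Sigma_a^0$. The lower bound is $\Sigma_a^0\ge\Sigma_a$.

For $\Sigma_b^0$ there are two cases. If $\nu(2)\le\nu_\theta(2)/2$, then $D(\nu\|\nu_\theta)\ge c/\sqrt d$. Otherwise $\Gamma$ has $\nu(2)N$ sites and, on average, at least $d\,\nu(2)^2N/8$ links. Its mean excess is then at least $cN$, and by (iii) an excess $O(N/t)$ has probability at most $e^{-cN/d}$. In both cases the exponent is at most $S_*-c/d$. This completes the proof of Theorem 2.

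## VI. Conclusion

The one step formula of [1] reads $\Sigma-e\mu=-\mu\Phi(\mu)$, where $\mu=\Sigma'(e)$ and the free energy $\Phi$ is bounded. It forces $\Sigma=0$ wherever $\Sigma'=0$. Since $\nu_*$ is a stationary point of $F$, Theorem 1 gives $\Sigma_a'(e_*)=0$, while $\Sigma_a(e_*)>0$. No solution of the one step equations can therefore describe the most numerous states. Mézard and Parisi expected that their hypotheses would need modification near the maximum, and (2) is the correct answer there.

Both theorems rest on (7). The first inequality makes a typical solution a true LGS. The second makes its weakly bound spins percolate, so that flipping long loops of them lowers the energy.

Our proofs do not cover odd connectivities, including $d=3$, or the even ones between $4$ and $d_0$. We have not made $d_0$ or the interval of energies explicit, and we claim nothing near the ground state energy. For $d=4$ the strict inequality is proved for states only.

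## Appendix A: Connectivity four

*Proof of (P1).* Since $\mathcal H(0.11)<\frac12\log2$, allowed profiles have $\nu(2)=2+e\ge0.44$. The fraction of conflicting half-links is then $\nu(0)+\nu(2)/4\le0.67$. So $m\le0$ implies $1\le y<2$. By (6) and the Gibbs inequality, for any $\lambda\ge1$,
$$e^{F}\le\frac{1+4\lambda y+3y^4}{2\lambda^{0.44}(1+y^2)^2}.$$
On $[1,2]$ the right side increases for $\lambda=1$ and decreases for $\lambda=2$. At $y=1.3$ the two values are below $1.021$ and $1.018$. Both are less than $e^{S_*}=1.0245\ldots$

*Proof of (P2).* Multiply all the $M_c$ by $8$. Let $a_\pm$ and $f_\pm$ be the weights of the agreeing and conflicting classes with $\tau_{\rm in}=\tau_{\rm out}=\pm$. Let $b_\pm$ be the weight of the classes with $\tau_{\rm out}=-\tau_{\rm in}=\pm$. Enumerating the $256$ terms of (9) gives
$$V=\sum_\pm\big[2a_\pm^4+8a_\pm^3f_\pm+6f_\pm^4+16a_\pm^3b_\pm+24a_\pm^2b_\pm^2+48f_\pm b_\pm b_\mp^2\big]+24b_+^2b_-^2+24f_+^2f_-^2 .$$
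Admissibility with $m=1/2$ means
$$a_+^2+a_-^2+2b_+b_-=24,\qquad f_+^2+f_-^2+2b_+b_-=8 .$$
At $\pi^0$ one has $(a_\pm,f_\pm,b_\pm)=(3,1,\sqrt3)$ and $V=V_*=2304+1152\sqrt3$.

We choose $\gamma$ so that
$$a_\pm=a\pm3\omega,\qquad b_\pm=b\mp2\omega,\qquad f_\pm=f\pm\xi .$$
If $b_+b_-=0$, this raises one of the $b_\pm$ from zero, which can only increase $V$. Put
$$B=b_+b_-=3+v,\qquad z=3\omega^2,\qquad A=9-v,\qquad X=1-v .$$
Then $a^2=A-3z$, $b^2=B+4z/3$ and $f^2+\xi^2=X$. The domain is $-3\le v\le1$, $0\le z\le A/6$, $|\xi|\le f$. Substituting,
$$\begin{aligned}V/2={}&2A^2+24AB+12B^2-8Az+120z^2+16ab(A-6z)+18X^2-24f^2\xi^2\\&+8f\,[a(A+6z)+6Bb]+24\,\xi\omega\,(39+v-6z).\end{aligned}$$

We use the two inequalities
$$ab\le\frac{a^2+3b^2}{2\sqrt3}=\frac{18+2v+z}{2\sqrt3},$$
$$-24f^2\xi^2\le-12X\xi^2=16Xz-48X\omega\xi-12X(\xi-2\omega)^2 ,$$
and apply Cauchy–Schwarz to the terms linear in $(f,\xi)$. The result is
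$$(V_*-V)/2\ge8\big(T-\sqrt{X\Lambda}\big)+12X(\xi-2\omega)^2,\tag{10}$$
where
$$T=27-18v-v^2+(7+v)z-15z^2+\frac{54+2v^2+(99+13v)z+6z^2}{\sqrt3},$$
$$\Lambda=(A-3z)(A+6z)^2+12B^2(3B+4z)+2\sqrt3\,B(A+6z)(18+2v+z)+3z(37+3v-6z)^2 .$$
On the domain $T\ge40$. It remains to study the quartic $R=T^2-X\Lambda$. Its coefficients lie in $\mathbb Q(\sqrt3)$, and we display them rounded to two decimals. With $E=1301.97+296.57v+28.10v^2$,
$$\begin{aligned}R={}&v^2E+z(981.09+3852.26v+903.16v^2+124.74v^3)\\&+z^2(4043.61+324.25v-18.44v^2)-z^3(1480.23+196.24v)+133.08z^4 .\end{aligned}$$
This can be rearranged as
$$R=(v+\tfrac32z)^2(E-120z)+133.08\,z^2(z-2)^2+zK,$$
$$K=981.09-53.65v+133.44v^2+40.45v^3+z(581.87+16.96v-81.66v^2)-z^2(677.93+196.24v).$$

For $v\ge-3$ the function $K$ is concave in $z$, so we need only examine the two ends. At $z=0$ it exceeds $900$, because $133.44+40.45v>0$. At $z=A/6$ it equals
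$$328.56-v\,(227.76-87.42v-48.61v^2).$$
The last bracket is positive on $[-3,0]$ and below $228$ on $[0,1]$. Hence $K\ge100$. Also $E-120z\ge400$, since $E\ge665$ and $z\le2$. Therefore
$$R\ge400(v+\tfrac32z)^2+300\,\omega^2 .$$
The right side of (10) is thus positive except at $v=\omega=\xi=0$, which is $\pi^0$. Near this point it dominates a positive definite quadratic form in $(v,\omega,\xi)$. This proves (P2).

## Appendix B: Large connectivity

Here $\Phi$ is the standard normal distribution function, and limits refer to $d\to\infty$. For $x\ge0$ the central limit theorem gives
$$\varphi(x/\sqrt d)\to\log(2\Phi(x))-x^2/2 .$$
The limit is strictly concave, with its maximum at $x_*\simeq0.506$. Since $\varphi$ is unimodal on $\theta\ge0$, we get $\theta_*\sqrt d\to x_*$ and $S_*\to S_\infty=0.199\ldots$, the value found in [5] for the Sherrington–Kirkpatrick model. We also get $\varphi<0.08$ for $0\le\theta\sqrt d\le0.1$.

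### 1. Proof of (P1)

Let $q=\langle|h|\rangle_\nu/\sqrt d$. We have $I(m)\ge m^2/2$ and $-Y=W-2|h|$. An allowed profile with $m\le0$ therefore has $\sqrt d\,|m|\le2\sqrt{\log2}-2q$, and
$$nI(m)\le(\sqrt{\log2}-q)^2+o(1).$$
If $q\ge0.4$, this gives $F\le0.188$. If $q<0.4$, we also use
$$D(\nu\|\nu_0)\ge-2q-\log\langle e^{-2|h|/\sqrt d}\rangle_{\nu_0}\ge0.9-2q,$$
which gives $F\le0.1$.

### 2. A Gaussian inequality

Let $Q(\alpha,\lambda)$ be the probability that a standard planar Gaussian centred at $(\lambda,0)$ has polar angle in $(-\alpha,\alpha)$. Put
$$G=Q\,e^{-\lambda^2/2},\qquad \bar G(\alpha)=\max_\lambda G,\qquad 0\le\alpha\le\pi/2 .$$
Related variational problems were studied numerically in [8,9]. We prove that $\bar G''<0$ in the interior.

Write $s=\sin\alpha$, $c=\cos\alpha$ and $\psi(x)=x\Phi(x)+\Phi'(x)$. Then
$$Q_\alpha=2\Phi'(\lambda s)\psi(\lambda c),\qquad Q_\lambda=2s\,\Phi'(\lambda s)\Phi(\lambda c).$$
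Where $G_\lambda=0$ one has $Q_\lambda=\lambda Q$, so $\lambda>0$. Put $k=\lambda\psi(\lambda c)/\Phi(\lambda c)=sQ_\alpha/Q$. At such a point, differentiation gives
$$\frac{G_{\alpha\alpha}}G=-\lambda^2(1+ck),\qquad\frac{G_{\alpha\lambda}}G=\frac\lambda s\,[c-(1+s^2)k],\qquad\frac{G_{\lambda\lambda}}G=-(1+2\lambda^2-ck).$$

The function $Q_\alpha$ decreases with $\alpha$, so $k\le s/\alpha<1$. Thus $G_{\lambda\lambda}<0$, and the maximizer $\lambda(\alpha)$ is unique and smooth. We also get $k-c\le s(1/\alpha-\cot\alpha)\le2s/\pi$.

For a lower bound on $k$ we use $Q\le\alpha Q_\alpha(0,\lambda)$, $s/\alpha\ge c$, $\psi(\lambda c)\ge c\psi(\lambda)$ and $\lambda^2c\le k\le1$. They give
$$k\ge c^2e^{-\lambda^2s^2/2}\ge c^2-cs^2/2 .$$
Hence $c-k\le s\,(c\sqrt{1-c}+cs/2)$. The two bounds together give $|k-c|\le0.64\,s$.

Finally, a unit Gaussian of mean $\lambda c$ conditioned to be positive has variance $1+ck-k^2/\lambda^2$. So $k^2\le\lambda^2(1+ck)$, and
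$$\begin{aligned}\frac{s^2}{\lambda^2G^2}\big(G_{\alpha\alpha}G_{\lambda\lambda}-G_{\alpha\lambda}^2\big)&\ge s^2[1+(1+s^2)k^2]-[c-(1+s^2)k]^2\\&=s^2(1+c^2)-(1+s^2)(k-c)^2>0 .\end{aligned}$$
This proves $\bar G''<0$. Since $Q(\pi/4,\lambda)=\Phi(\lambda/\sqrt2)^2$, we obtain
$$2\bar G(\alpha)+2\bar G(\pi/2-\alpha)\le4\bar G(\pi/4)=e^{2S_\infty}.\tag{11}$$
Equality holds only at $\alpha=\pi/4$, where the maximizer is $\lambda_*=\sqrt2x_*$.

### 3. Proof of (P2)

Let $p_\pm$ be the frequency of $\tau_{\rm in}=\pm$, which is also that of $\tau_{\rm out}=\pm$. Let $p_\pm r_\pm$ be the frequency of $\tau_{\rm in}=\tau_{\rm out}=\pm$, and $m_\pm$ the mean of $x$ on these half-links. Choose $\gamma=\sqrt{p_-/p_+}$. The weights $M_c$ with $\tau_{\rm out}=\pm$ are
$$\tfrac12\sqrt{p_\pm r_\pm(1+m_\pm)},\qquad\tfrac12\sqrt{p_\pm r_\pm(1-m_\pm)},\qquad\tfrac12\sqrt{(1-p_\pm)(1-r_\pm)}\quad\text{(twice)}.$$
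Classes of zero frequency get weight zero. Let $Z_\pm\le1$ be the sum of these four weights. The terms of $V_0$ with $hh'\ne0$ add up to
$$\tilde V=2\sum_\pm Z_\pm^d\;\mathbb P_\pm(h>0,\,h'>0).$$
Under $\mathbb P_\pm$ the $d$ pairs $(u,u')$ are independent. They take the values $(+,+),(-,-),(+,-),(-,+)$ with probabilities proportional to the four weights.

*Global estimate.* In the Gibbs inequality, give the terms with $hh'=0$ an extra factor $8^{-d}$. They then contribute at most $2^{-d}$. The price is at most $2\nu_*(0)\,d\log8=o(1)$, since $\nu_*(0)\le e^{-\theta_*d}$. Thus $e^\Psi\le\tilde V+o(1)$.

Put $\lambda_\pm=m_\pm\sqrt{p_\pm d}/2$. Consider one of the two terms of $\tilde V$, drop the index, and pass to subsequences so that $p\to\sin^2\alpha$. We have
$$1-Z=\Big[1-\sqrt{pr}-\sqrt{(1-p)(1-r)}\Big]+\sqrt{pr}\,\Big[1-\tfrac12\sqrt{1+m}-\tfrac12\sqrt{1-m}\Big],$$
and both brackets are nonnegative. The term tends to zero unless $1-Z=O(1/d)$, so assume this. Then $r-p\to0$.

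If $\alpha=0$, then $h+h'=o(\sqrt d)$ in probability, while $(h-h')/(2\sqrt d)$ is asymptotically standard normal. The term again tends to zero. If $\alpha>0$, then $\lambda$ stays bounded, and the central limit theorem gives
$$Z^d\,\mathbb P(h>0,h'>0)\to e^{-L}G(\alpha,\lambda),$$
where $L\ge0$ is the limit of $d$ times the first bracket.

By (11), any sequence with $\Psi\ge2S_*$ must therefore satisfy
$$\big(p_+,\ \sqrt d\,(r_+-p_+),\ \lambda_+,\ \lambda_-\big)\to(\tfrac12,0,\lambda_*,\lambda_*).\tag{12}$$
The point $\pi^0$ has the same limit.

*Local estimate.* Use the four coordinates of (12). Near the limit point, $\tilde V$ converges to $2\sum_\pm e^{-L_\pm}G(\alpha_\pm,\lambda_\pm)$, where each $L_\pm$ is a positive multiple of the square of the second coordinate. This function has a negative definite Hessian there, because $G_{\lambda\lambda}<0$ and $\bar G''<0$.

To show that derivatives converge too, let the coordinates vary in a small complex neighbourhood. One still has $Z_\pm=1+O(1/d)$. Expand the indicator of $h>0$ in monomials of the $u$'s. Its coefficient vector $\chi$ has norm at most one, and
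$$\mathbb P_\pm(h>0,h'>0)=\chi^{T}\begin{pmatrix}1&\beta\\ \beta&\beta'\end{pmatrix}^{\otimes d}\chi,$$
where $\beta=\mathbb E u=O(d^{-1/2})$ and $|\beta'|=|\mathbb E uu'|\le1/2$. The $2\times2$ matrix has norm at most $1+2|\beta|^2$. So $\tilde V$ is holomorphic and uniformly bounded, and Vitali's theorem gives the convergence of all derivatives.

It remains to bound $V_0-\tilde V$. In a real neighbourhood of radius $\delta$,
$$M_c=\tfrac12p_{\tau_{\rm in}}\exp\big[\theta_*(x+x')+O(\delta/\sqrt d)\big].$$
A zero site has $Y=-d$, and $\langle e^{\theta_*|h|}\rangle_{\nu_0}=O(1)$. Hence $V_0-\tilde V\le e^{-c\sqrt d}$ for small $\delta$. Each term is a product of $d$ weights which are bounded away from zero and have bounded derivatives. Two derivatives therefore cost only a factor $O(d^2)$.

For large $d$, $V_0$ thus has a negative definite Hessian throughout a fixed ball around the limit point. It is stationary at $\pi^0$, where it equals $e^{2S_*}$. Together with (12), this proves (P2).

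## Appendix C: Extracting a small cluster

*Fix $\eta,\epsilon>0$ and an integer $R$. Let the lattice obey (i), and let $\Gamma$ be a subgraph of excess at least $\eta N$. For large $N$ there is a set $U_0$ of at most $\epsilon N$ sites of $\Gamma$ which contains more than $|U_0|$ links of $\Gamma$, and such that every lattice path of length at most $R$ between two sites of $U_0$ lies in $\Gamma$.*

Let $L$ be a large constant. Delete from $\Gamma$ the $o(N)$ sites on lattice loops of length at most $8L+R+1$. Take a subgraph $\Gamma'$ maximizing the number of links minus $(1+\eta/2)$ times the number of sites.

This subgraph is nonempty, has minimum degree at least two, and has no run of more than $2/\eta$ sites of degree two. Its balls of radius $L$ are therefore trees with at least $K=2^{cL}$ sites and at least $K$ outgoing links, where $c=c(\eta)>0$.

Choose a maximal set of centres at mutual $\Gamma'$-distances greater than $2L$. Assign each site of $\Gamma'$ to its nearest centre, breaking ties by a fixed order. This gives $M\le N/K$ cells. Each cell is a tree of radius at most $2L$ containing the ball of radius $L$, so it has at least $K$ outgoing links.

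Each of the at least $MK/2$ links between cells defines a path from centre to centre, with at most $4L+2$ sites. Select each cell independently with probability $p=4/K$. Keep a path if its two cells are selected and no other selected cell comes within lattice distance $R$ of it. For large $L$ this has probability at least
$$p^2\big[1-(4L+2)d^{R+1}p\big]\ge\tfrac34p^2 .$$
The mean number of kept paths is thus at least $\frac32Mp$, whereas the mean number of selected cells is $Mp$.

In some outcome we can therefore retain exactly one more kept path than there are selected cells. Their union meets each cell in a tree or not at all, so it has more links than sites. Its set of sites $U_0$ has size at most $(N/K+1)(4L+2)\le\epsilon N$ for large $L$.

Two sites of $U_0$ within lattice distance $R$ belong to the same cell or to the two cells of one kept path. They are then joined in $\Gamma'$ by a path of length at most $8L+1$. Since the short loops were deleted, any lattice path of length at most $R$ between them coincides with this one.

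## References

[1] M. Mézard and G. Parisi, *The cavity method at zero temperature*, J. Stat. Phys. **111**, 1 (2003).

[2] S. Franz and M. Leone, J. Stat. Phys. **111**, 535 (2003).

[3] A. Coja-Oghlan, P. Loick, B. F. Mezei and G. B. Sorkin, arXiv:2009.10483; V. Harangi, arXiv:2506.21296.

[4] OpenAI, *The Mézard–Parisi formula for diluted spin glasses*, preprint (2026); D. Panchenko, arXiv:2610.39545.

[5] A. J. Bray and M. A. Moore, J. Phys. C **13**, L469 (1980); F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980).

[6] D. S. Dean, cond-mat/9912240.

[7] A. Pagnani, G. Parisi and M. Ratiéville, cond-mat/0210305.

[8] D. Gamarnik and Q. Li, arXiv:1411.1698.

[9] Y. Dandi, D. Gamarnik and L. Zdeborová, arXiv:2305.03591.

[10] D. Minzer, A. Sah and M. Sawhney, arXiv:2305.03543; B. McKenna and Q. Wu, arXiv:2611.08374.

[11] G. Biroli and R. Monasson, cond-mat/9912061.

[12] T. Rizzo, cond-mat/0404729; G. Parisi and T. Rizzo, cond-mat/0411732.

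[13] G. Parisi, *On local equilibrium equations for clustering states*, cs/0212047.

[14] Y. Weiss and W. T. Freeman, IEEE Trans. Inf. Theory **47**, 736 (2001).

[15] J. Ding, A. Sly and N. Sun, Acta Math. **217**, 263 (2016).

[16] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[17] D. Kühn and D. Osthus, J. Combin. Theory B **86**, 364 (2002).

[18] N. C. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics (Cambridge University Press, 1999).
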